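# Self-similar asymptotics for the damped wave equation with absorption below the Fujita exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}+u_t-\Delta u+|u|^{p-1}u=0$ on $\mathbb R^N$ for every $N\ge1$ and every $1<p<1+2/N$, with data of arbitrary size and sign in a weighted energy space. Every solution approaches the set of self-similar solutions of the nonlinear heat equation. For $N\ge2$, an open dense set of data gives convergence to plus or minus the very singular solution of Brezis, Peletier and Terman. The remaining data form the common boundary of the two basins. For $N=1$ the same holds when $p\ge2$, but it fails when $p$ is near $1$. In all cases the known decay rate is optimal.

## 1. Introduction and results

Consider real solutions of
$$u_{tt}+u_t-\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad (u,u_t)|_{t=0}=(u_0,u_1).\tag{1.1}$$
For $p>1+2/N$, small solutions behave like the heat kernel, and Kawakami and Takeda [KT] obtained higher order expansions for $N\le3$. We treat
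$$1<p<1+2/N,$$
where the nonlinearity is not a perturbation. Put
$$a=\frac1{p-1}>\frac N2,\qquad \sigma=2a-\frac N2,\qquad\text{and fix } m>\sigma .$$
Let $L^2_m,H^1_m$ be the Lebesgue and Sobolev spaces of the measure $\langle x\rangle^{2m}dx$. The data lie in $X=H^1_m\times L^2_m$.

A *profile* is a $C^2$ solution of
$$\mathcal A\phi=f(\phi),\qquad \mathcal A=\Delta+\tfrac12y\cdot\nabla+a,\qquad \phi=O(e^{-|y|^2/5}).$$
Then $t^{-a}\phi(x/\sqrt t)$ solves $u_t-\Delta u+f(u)=0$. There is exactly one nonzero nonnegative profile $W$, and it is positive and radial [BPT, EK]. It describes the rapidly decaying positive solutions of the heat equation; see [EKM].

### Previous results

Self-similar behaviour has long been expected for (1.1) as well; see Nishihara [N]. The best results I know are the following.

- Nishihara–Zhao [NZ] and Ikehata–Nishihara–Zhao [INZ] proved $\|u(t)\|_{L^2}\le Ct^{N/4-a}$, the latter under the same condition $m>\sigma$. Wakasugi [W] generalized this bound and listed its optimality as an open problem.
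- Hayashi–Kaikina–Naumkin [HKN] obtained self-similar asymptotics for $N=1$ and $p$ sufficiently close to $3$.
- Hamza [Ha] proved local asymptotic stability of self-similar solutions for $N=1$.
- Fujiwara–Georgiev [FG] obtained pointwise upper bounds for $N=1$ and small nonnegative data.

### New results

For a function $w(t,x)$ write $\tilde w(s,y)=t^aw(t,\sqrt t\,y)$, where $t=e^s$. For the solution of (1.1) put $v=\tilde u$.

**Theorem 1.** For every datum in $X$, the curve $\{v(s):s\ge0\}$ is bounded in $H^1_m$ and relatively compact in $L^2_m$. Its limit set $\omega$ as $s\to\infty$ is a compact connected set of profiles. If $N=1$, or if the datum is radial, then $v(s)$ converges to a single profile.

Convergence $v(s)\to\phi$ in $L^2_m$ therefore implies
$$t^{a-\frac N{2q}}\big\|u(t)-t^{-a}\phi(\cdot/\sqrt t)\big\|_{L^q}\to0,\qquad 1\le q<\tfrac{2N}{(N-2)_+}.$$
Let $\mathcal O_\phi\subset X$ be the set of data for which $v(s)\to\phi$, and let $\mathcal O_\pm=\mathcal O_{\pm W}$.

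**Theorem 2.**

(a) The sets $\mathcal O_\pm$ are open and nonempty. On them, $\|v(s)\mp W\|_{L^2_m}=O(t^{-\delta})$ for some $\delta>0$.

(b) Suppose that
$$N\ge2,\qquad\text{or}\qquad N=1\text{ and }p\ge2.\tag{G}$$
Then $X\setminus(\mathcal O_+\cup\mathcal O_-)=\partial\mathcal O_+=\partial\mathcal O_-$. In particular, $\mathcal O_+\cup\mathcal O_-$ is open and dense.

(c) If $(u_0,u_1)\in X$ and $\pm\int(u_0+u_1)>0$, then $\varepsilon(u_0,u_1)\in\mathcal O_\pm$ for all small $\varepsilon>0$.

(d) There are $\mu\in(0,\frac12)$ and a function $\zeta_W>0$, depending only on $N$ and $p$, with the following property. If $m\ge\sigma+2$, then for each datum in $\mathcal O_\pm$ there is $c\in\mathbb R$ such that
$$v(s)=\pm W+c\,t^{-\mu}\zeta_W+o(t^{-\mu})\quad\text{in }L^2_m.$$

Only part (b) uses (G).

**Corollary 3.** For all $N\ge1$ and $1<p<1+2/N$, the limit of $t^{a-N/4}\|u(t)\|_{L^2}$ exists and is positive on an open dense set of data. Thus the rate of [NZ, INZ] is optimal.

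**Theorem 4.** If $N=1$ and $p$ is close enough to $1$, there is a nonzero odd profile $\phi$ for which $\mathcal O_\phi$ is open in $X$ and nonempty. So (G) cannot be dropped from Theorem 2(b).

For $N\ge2$ and nonradial data in the nowhere dense set $\partial\mathcal O_+$, we do not prove that $\omega$ is a single point.

Equation (1.1) has no comparison principle for general data, so sign-changing profiles must be dealt with. The proof has two main new steps. Section 3 shows that, under (G), all profiles except $\pm W$ are linearly unstable. Section 7 shows that suitable perturbations of a wave become ordered, in the limit, while they leave an unstable profile. This replaces the monotonicity behind parabolic generic convergence theorems such as [Hi]. The use of scaling variables for damped waves goes back to Gallay and Raugel [GR].

## 2. Preliminaries

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2_m$. Let $K=e^{|y|^2/4}$, and define $L^2_K$, $H^1_K$, $\|\cdot\|_K$, $(\cdot,\cdot)_K$ using the measure $K\,dy$. Put $F(u)=|u|^{p+1}/(p+1)$ and $\gamma=(m-\sigma)/4$. The positive constants $C,c,\delta$ may change from line to line.

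We use the following facts from [EK]. The embedding $H^1_K\subset L^2_K$ is compact, and $h\mapsto K^{1/2}h$ is bounded from $H^1_K$ to $H^1$. The operator $\mathcal A$ is self-adjoint on $L^2_K$, with eigenvalues $a-(N+j)/2$, $j\ge0$, and ground state $K^{-1}$.

Let $Z=L^{2a}$ if $N\ge2$, and $Z=L^\infty$ if $N=1$. Since $2a>N$, the Hölder and Sobolev inequalities give
$$\|Vh\|\le C\|V\|_Z\|h\|_{H^1_m},\qquad \|Vh\|_K\le C\|V\|_Z\|h\|_{H^1_K},\tag{2.1}$$
$$\|f'(g)\|_Z\le C\|g\|_{H^1}^{p-1},\qquad \|f'(g)-f'(h)\|_Z\le C\|g-h\|_{L^2}^{\alpha}.\tag{2.2}$$
The last bound holds on bounded subsets of $H^1$, for some $\alpha>0$.

Thus $f:H^1_m\to L^2_m$ is Lipschitz on bounded sets. The usual energy identity bounds $\|u\|_{H^1}$ on bounded time intervals, forward and backward. By (2.1) and Gronwall's inequality, (1.1) defines a group of homeomorphisms of $X$, each Lipschitz on bounded sets.

### The parabolic flow

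Let $\rho=\langle y\rangle^{2m}$. Then
$$\tfrac12\Delta\rho-\tfrac14\operatorname{div}(y\rho)+a\rho=\big(-2\gamma+O(\langle y\rangle^{-2})\big)\rho .$$
Integration by parts therefore gives $\Lambda,R>0$ such that
$$(\mathcal Ah,h)\le-\|\nabla h\|^2-\gamma\|h\|^2+\Lambda(\mathbf 1_Rh,h),\tag{2.3}$$
where $\mathbf 1_R$ is the indicator of $\{|y|\le R\}$.

If $V(\tau)\ge0$ is bounded in $Z$, the equation $h_\tau=\mathcal Ah-Vh$ has a positivity preserving propagator $P_V(\tau)$ on $L^2_m$. By Duhamel's formula, (2.1) and (2.3),
$$\|P_V(\tau)-P_{V'}(\tau)\|_{L^2_m\to L^2_m}\le C_T\sup_{[0,T]}\|V-V'\|_Z,\qquad 0\le\tau\le T.\tag{2.4}$$

Let $S_\tau$ be the semiflow of $g_\tau=\mathcal Ag-f(g)$ on $L^2_m$, and put $S=S_1$. It preserves order, and $|S_\tau g-S_\tau h|\le e^{\tau\mathcal A}|g-h|$.

The function $\bar v=ke^{-|y|^2/5}$ satisfies $\mathcal A\bar v=(a-\frac{2N}5-\frac{|y|^2}{25})\bar v$. Fix $k$ so large that $\mathcal A\bar v\le\bar v^p$ and $\bar v^{p-1}\ge\Lambda\mathbf 1_R$. The set $\mathcal I=\{g:|g|\le\bar v\}$ is then forward invariant. Let $\Pi g=\max(-\bar v,\min(g,\bar v))$.

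Test the equation with $(\pm S_\tau g-\bar v)_+$. Using (2.3) and $f(\xi)-f(\bar v)\ge\bar v^{p-1}(\xi-\bar v)$ for $\xi\ge\bar v$, we get
$$\|S_\tau g-\Pi S_\tau g\|\le e^{-\gamma\tau}\|g-\Pi g\|.\tag{2.5}$$
In particular, all profiles lie in $\mathcal I$. Since $K^{4/3}\bar v^2\in L^1$, Hölder's inequality gives
$$\|g-h\|_K\le C\|g-h\|^{1/4},\qquad g,h\in\mathcal I.\tag{2.6}$$

On $\mathcal I$, the map $f$ is Lipschitz in $L^2_K$. By the smoothing of $e^{\tau\mathcal A}$, the map $S:(\mathcal I,\|\cdot\|_K)\to H^1_K$ is Lipschitz and has relatively compact range. The closure $\mathcal K\subset\mathcal I$ of this range is forward invariant and compact in $H^1_K$. On $\mathcal K$, the $L^2_m$ and $H^1_K$ topologies agree. We also have strict comparison:
$$S_\tau g-S_\tau h\ge e^{-C\tau}e^{\tau\mathcal A}(g-h)>0\quad\text{if }g,h\in\mathcal I,\ g\ge h,\ g\ne h,\ \tau>0.\tag{2.7}$$

By (2.1) and (2.2), the energy
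$$E(g)=\int K\Big(\tfrac12|\nabla g|^2-\tfrac a2g^2+F(g)\Big)dy$$
is $C^2$ on $H^1_K$. For $g\in\mathcal K$,
$$E(g)-E(Sg)=\int_0^1\|\partial_\tau S_\tau g\|_K^2\,d\tau\ge\sup_{0\le\tau\le1}\|S_\tau g-g\|_K^2.\tag{2.8}$$
Hence every limit point of a parabolic orbit in $\mathcal I$ is a profile.

## 3. Which profiles are stable

Let $\phi$ be a profile. Interior estimates on balls of radius $\langle y\rangle^{-1}$ give $|\nabla\phi|\le C\langle y\rangle e^{-|y|^2/5}$. Since $|\phi|$ is a subsolution, $S_\tau|\phi|$ increases to a nonnegative profile. So $|\phi|\le W$. By the strong maximum principle, $|\phi|<W$ unless $\phi=\pm W$.

The operator $L_\phi=\mathcal A-f'(\phi)$ is self-adjoint on $L^2_K$ with compact resolvent. Its largest eigenvalue $\lambda(\phi)$ is simple. Let $\zeta_\phi>0$ be the corresponding eigenfunction with $\|\zeta_\phi\|_K=1$.

We have $\lambda(0)=a-N/2>0$. Also $L_WW=-(p-1)W^p<0$, and the sign-changing function $\partial_1W$ satisfies $L_W\partial_1W=-\frac12\partial_1W$. Hence
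$$\mu:=-\lambda(\pm W)\in(0,\tfrac12).$$

**Proposition 5.** Under (G), every profile $\phi\ne\pm W$ has $\lambda(\phi)>0$.

*Proof.* Let $N=1$ and $p\ge2$. A sign-changing profile would be a null function of $\mathcal A-|\phi|^{p-1}$ other than the ground state. But the second eigenvalue of this operator is less than $a-1\le0$. So the only profiles are $0$ and $\pm W$.

Let $N\ge2$. If $\phi$ is not radial, some $(y_i\partial_j-y_j\partial_i)\phi$ is a nonzero sign-changing element of $\ker L_\phi$, so $\lambda(\phi)>0$. It remains to treat radial $\phi$. Write $r=|y|$.

*Step 1: the function $Q=-W'/(rW)$ is strictly increasing.*

Put $B=W^{p-1}/a$. Evaluating the equation at a maximum of $W$ gives $B\le1$. Since $(r^{N-1}KW')'=-ar^{N-1}KW(1-B)$, the function $W$ is nonincreasing. Moreover $B(0)<1$, since otherwise $W$ would be constant. So $Q$ is smooth, even and positive, and $B'=-rQB/a$. The equation for $W$ becomes
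$$rQ'+NQ=r^2Q\big(Q-\tfrac12\big)+a(1-B).\tag{3.1}$$
Differentiation gives
$$(r^{N+1}KW^2Q')'=r^{N+1}KW^2\,Q\,Y,\qquad Y:=2Q-1+B.\tag{3.2}$$
By (3.1), $Y(0)=(2a/N-1)(1-B(0))>0$. So $Q'>0$ for small $r>0$.

Suppose $Q'$ has a first positive zero $r_1$. Then $Y(r_1)\le0$ by (3.2), and $Y'(r_1)=B'(r_1)<0$. So $Y<0$ and $Q'<0$ just to the right of $r_1$. While these inequalities hold, both $Y$ and $r^{N+1}KW^2Q'$ decrease. Hence they hold for all $r>r_1$.

Thus $Q$ decreases from $Q(r_1)<\frac12$. The Gaussian bound on $W$ forces $\lim Q\ge\frac25$. Now (3.1) gives $rQ'\le a-cr^2$ for $r>r_1$, which contradicts $Q>0$.

*Step 2: a gradient bound of Modica type* (compare [Mo]).

Let $M=r^{N-1}KW^{(p+3)/2}$. It vanishes at $0$ and at $\infty$, and by Step 1
$$\frac{M'}{rM}=\frac{N-1}{r^2}+\frac12-\frac{p+3}2Q$$
is strictly decreasing. So $M'$ is first positive and then negative. Put
$$\theta=\phi/W\in(-1,1),\qquad U(\theta)=\frac{p-1}{p+1}-\theta^2+\frac2{p+1}|\theta|^{p+1}.$$
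Then $U>0$ on $(-1,1)$ and $U(1)=U'(1)=0$. The equations for $\phi$ and $W$ give
$$(r^{N-1}KW^2\theta')'=\tfrac12r^{N-1}KW^{p+1}U'(\theta).\tag{3.3}$$
Consequently
$$J:=(r^{N-1}KW^2\theta')^2-M^2U(\theta)\qquad\text{satisfies}\qquad J'=-(M^2)'\,U(\theta).$$
We have $J(0)=0$. Also $J(\infty)=0$, by the Gaussian bounds and $W^2\theta'=W\phi'-W'\phi$. Since $J$ first decreases and then increases, $J<0$ on $(0,\infty)$. That is,
$$\theta'^2<W^{p-1}U(\theta),\qquad r>0.\tag{3.4}$$

*Step 3: a positive subsolution.*

The even function $G=\sqrt U$ has $G''<0$ on $(-1,1)$. Indeed, $4G^3G''=2UU''-U'^2$ vanishes at $1$ and has derivative $2UU'''>0$ on $(0,1)$.

Let $\psi=WG(\theta)>0$. Using (3.3) and $1-p|\theta|^{p-1}=-(G'^2+GG'')(\theta)$, we compute
$$L_\phi\psi=WG''(\theta)\big(\theta'^2-W^{p-1}U(\theta)\big).$$
By (3.4), this is positive for $r>0$. For a cutoff function $\chi$,
$$(L_\phi(\chi\psi),\chi\psi)_K=\int K\chi^2\psi L_\phi\psi-\int K\psi^2|\nabla\chi|^2 .$$
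Since $\psi\in L^2_K$, the right side is positive for a sufficiently wide cutoff. Hence $\lambda(\phi)>0$. ∎

## 4. Comparison of waves with the parabolic flow

With $t=e^s$ and $\varrho=(1+|x|^2/t)^m$, define
$$\mathcal N_w(s)^2=t^\sigma\!\int\varrho\,(w^2+t|\nabla w|^2+tw_t^2)\,dx,\qquad \mathcal D_w(s)=t^{\sigma+2}\!\int\varrho\,w_t^2\,dx .$$
Then $\|\tilde w(s)\|_{H^1_m}\le\mathcal N_w(s)$, with equality when $w_t=0$. Besides (1.1), we consider
$$w_{tt}+w_t-\Delta w+t^{-1}V(\log t,x/\sqrt t)\,w=0,\qquad V\ge0,\quad\|V(s)\|_Z\le A.\tag{4.1}$$
If $u$ and $u+w$ solve (1.1), then $w$ solves this equation with $V=\int_0^1f'(v+\xi\tilde w)\,d\xi$.

Part (a) of the next lemma is essentially the estimate of [INZ].

**Lemma 6.**

(a) There is $s_*\ge0$ such that, if $u$ solves (1.1), $s_1\ge s_*$ and $\mathcal N_u(s_1)\le A$, then
$$\mathcal N_u(s)^2+\int_s^{s+1}\mathcal D_u\le C(A)\qquad\text{for all }s\ge s_1.$$

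(b) There are $s_A$ and $C=C(A)$ such that solutions of (4.1) satisfy, for $s\ge s_A$ and $T>0$,
$$\mathcal N_w(s+T)\le C\Big(\mathcal N_w(s)+\sup_{[s,s+T]}\|\tilde w\|_{L^2}\Big),\tag{4.2}$$
$$\sup_{[s,s+T]}\mathcal N_w^2+\int_s^{s+T}\mathcal D_w\le C_{A,T}\,\mathcal N_w(s)^2.\tag{4.3}$$

*Proof.* Write either equation as $w_{tt}+w_t-\Delta w+h=0$. Put
$$I_1=\int\varrho\big(\tfrac12w^2+ww_t\big),\qquad I_2=\tfrac12\int\varrho\,(w_t^2+|\nabla w|^2).$$
With $y=x/\sqrt t$, we have
$$t\varrho_t=-m(1-\langle y\rangle^{-2})\varrho,\qquad t|\Delta\varrho|\le C\langle y\rangle^{-2}\varrho,\qquad \sqrt t\,|\nabla\varrho|\le m\varrho.$$
Since $h\in L^\infty_{\rm loc}(L^2_m)$, the usual energy computations are justified by approximation. They give
$$I_1'=\int\varrho\,(w_t^2-|\nabla w|^2-hw)+\tfrac12\int(\varrho_t+\Delta\varrho)w^2+\int\varrho_tww_t,$$
$$I_2'\le\int\varrho\Big(-\tfrac12w_t^2+\frac{m^2}{2t}|\nabla w|^2-hw_t\Big).$$

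Let $H=I_1+\beta tI_2$, with $\beta>0$ small, and let $t$ be large depending on $\beta$. Then $t^\sigma H$ is comparable to $\mathcal N_w^2$. Since $\sigma+2\gamma=m-2\gamma$, we obtain
$$\begin{aligned}H'+\frac{\sigma+2\gamma}tH&+\int\varrho\Big(\frac{\beta t}4w_t^2+\frac12|\nabla w|^2+\frac\gamma{2t}w^2\Big)\\&\le\frac Ct\int_{|x|\le C\sqrt t}w^2-\int\varrho\,h\,(w+\beta tw_t).\end{aligned}\tag{4.4}$$

In case (a), put $\mathcal H=t^\sigma\big(H+\beta t\int\varrho F(u)\big)$. Differentiating the added term cancels $\beta t\int\varrho f(u)u_t$. For small $\beta$, at least half of the term $-\int\varrho|u|^{p+1}$ remains. By Young's inequality,
$$\frac Ct\int_{|x|\le C\sqrt t}u^2\le\frac12\int\varrho|u|^{p+1}+Ct^{-\sigma-1}.$$
So $\partial_s\mathcal H+2\gamma\mathcal H+c\mathcal D_u\le C$. Also $\mathcal H(s_1)\le C(A^2+A^{p+1})$. This proves (a).

In case (b), $hw\ge0$, and (2.1) gives
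$$\beta t\int\varrho|hw_t|\le\frac{\beta t}8\int\varrho w_t^2+C\beta A^2\int\varrho\Big(|\nabla w|^2+\frac{w^2}t\Big).$$
For $\beta=\beta(A)$ small, the left side of (4.4) absorbs this. Thus $\mathcal H=t^\sigma H$ satisfies
$$\partial_s\mathcal H+2\gamma\mathcal H+c\mathcal D_w\le C\|\tilde w\|_{L^2}^2 .$$
Both (4.2) and (4.3) follow. ∎

**Lemma 7.** In cases (a) and (b) of Lemma 6 respectively, for $0\le\tau\le T$,
$$\|v(s+\tau)-S_\tau v(s)\|\le C_{A,T}\,e^{-s/2},\tag{4.5}$$
$$\|\tilde w(s+\tau)-P_{V(s+\cdot)}(\tau)\tilde w(s)\|\le C_{A,T}\,e^{-s/2}\mathcal N_w(s).\tag{4.6}$$
Moreover, $S_\tau v(s)$ is bounded in $H^1_m$ by $C_{A,T}$.

*Proof.* Put $\varepsilon=e^{-s}$. In case (a) let $w=u$ and $b=1$. In case (b) let $b=\mathcal N_w(s)$. Replace $w$ by $\varepsilon^{-a}w(t/\varepsilon,x/\sqrt\varepsilon)$. On $1\le t\le e^T$, the new function solves
$$\varepsilon w_{tt}+w_t-\Delta w+h(t,x,w)=0,$$
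where $h$ is nondecreasing in $w$ and vanishes at $w=0$. By Lemma 6,
$$\sup_t\big(\|w\|_{H^1_m}^2+\varepsilon\|w_t\|^2\big)+\int\|w_t\|^2dt\le Cb^2.$$

Let $\hat w$ solve the same equation without $\varepsilon w_{tt}$, with $\hat w(1)=w(1)$. Then $|\hat w|\le e^{(t-1)\Delta}|w(1)|$, so $\|h(\cdot,\hat w)\|\le Cb$ by (2.1) and (2.2). The energy estimate for the heat equation gives
$$\sup_t\|\hat w\|_{H^1_m}^2+\int\|\hat w_t\|^2dt\le Cb^2.$$

Test the equation for $d=w-\hat w$ with $d$ in $L^2_m$. By the monotonicity of $h$,
$$\begin{aligned}\tfrac12\|d(t)\|^2&\le C\int_1^t\|d\|^2-\varepsilon(w_t(t),d(t))+\varepsilon\int_1^t(w_t,d_t)\\&\le C\int_1^t\|d\|^2+\tfrac14\|d(t)\|^2+C\varepsilon b^2.\end{aligned}$$
Gronwall's inequality gives $\|d\|\le C\sqrt\varepsilon\,b$. Returning to similarity variables proves the lemma. ∎

## 5. Proof of Theorem 1

The energy $E(v(s))$ may be infinite, so we first replace $v$ by an approximate parabolic orbit in $\mathcal K$. Suppose that, for some integer $n_1\ge s_*$,
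$$\mathcal N_u(n_1)\le A,\qquad\|v(n_1)-\Pi v(n_1)\|\le Ae^{-n_1}.\tag{5.1}$$
All data in a bounded subset of $X$ satisfy this with the same $n_1$ and $A$. For $n>n_1$ define
$$z_n=S\,\Pi v(n-1)\in\mathcal K.$$

**Lemma 8.** With constants depending on $A$ but not on $n_1$,
$$\|v(n)-z_n\|+\|z_{n+1}-Sz_n\|_{H^1_K}\le Ce^{-\delta n},\qquad n>n_1.\tag{5.2}$$

*Proof.* Let $d_n=\|v(n)-\Pi v(n)\|$. By (2.5) and (4.5), $d_{n+1}\le e^{-\gamma}d_n+Ce^{-n/2}$. So $d_n\le Ce^{-\delta n}$. By (4.5) again,
$$\|v(n+1)-z_{n+1}\|\le Cd_n+Ce^{-n/2}.$$
Since $z_n\in\mathcal I$, we have $\|\Pi v(n)-z_n\|\le\|v(n)-z_n\|$. Now apply (2.6) and the Lipschitz bound for $S$ into $H^1_K$. ∎

### The limit set

Put $D_n=E(z_n)-E(Sz_n)\ge0$. By (5.2),
$$E(z_{n+1})\le E(z_n)-D_n+Ce^{-\delta n}.$$
Since $E$ is bounded on $\mathcal K$, the sequence $E(z_n)$ has a limit $E_\infty$. For a large constant $C_1$,
$$b_n:=E(z_n)-E_\infty+C_1e^{-\delta n}\downarrow0,\qquad D_n\le b_n-b_{n+1}.\tag{5.3}$$
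By (2.8), $S_\tau z_n-z_n\to0$ uniformly for $\tau\in[0,1]$. So every limit point of $(z_n)$ is a profile of energy $E_\infty$. By (4.5), $v(n+\tau)-z_n\to0$ in $L^2_m$, uniformly for $\tau\in[0,1]$.

The curve $v$ is therefore relatively compact, and $\omega$ is the limit set of $(z_n)$. It is connected because $v$ is continuous. The $H^1_m$ bound follows from Lemma 6.

### Convergence for $N=1$ and for radial data

In the radial case we work in the subspaces of radial functions. In both cases $\dim\ker L_\phi\le1$. Indeed, a radial null function is determined by its value at $0$. For $N=1$, the Wronskian of two null functions, multiplied by $K$, is constant and integrable, so it vanishes. We now adapt the convergence arguments of [S, HR].

Suppose $\phi\in\omega$ and $\omega\ne\{\phi\}$. Then $\phi$ is not an isolated critical point of $E$, so $\ker L_\phi=\mathbb R\xi$ for some $\xi$ with $\|\xi\|_K=1$. By the implicit function theorem, the points $g$ near $\phi$ with $E'(g)|_{\xi^\perp}=0$ form a $C^1$ curve $\Gamma$, parametrized by $\pi(g)=(g-\phi,\xi)_K$. Moreover, for all $g$ near $\phi$,
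$$\|g-\Gamma(\pi(g))\|_{H^1_K}\le C\|E'(g)\|_{(H^1_K)^*}.$$

Since $\omega$ is a nontrivial compact connected set of critical points, it contains an arc of $\Gamma$. Let $\psi$ be an interior point of this arc. On the arc, $E=E_\infty$ and $E'=0$. Taylor's formula gives
$$E(g)-E_\infty\le C\|E'(g)\|^2_{(H^1_K)^*}\qquad\text{near }\psi.$$

If $z_n$ is close to $\psi$, apply this to $g=S_\tau z_n$ and integrate over $\tau\in[0,1]$. By (2.8), $E(Sz_n)-E_\infty\le CD_n$. Together with (5.2) and (5.3), this gives a fixed $\vartheta<1$ such that
$$b_{n+1}\le\vartheta b_n+Ce^{-\delta n},\qquad\|z_{n+1}-z_n\|_K\le\sqrt{b_n}+Ce^{-\delta n}.$$
So, from an index $n_0$ on, and while the sequence stays near $\psi$, its total length is at most $C(\sqrt{b_{n_0}}+e^{-\delta n_0/2})$.

Choose $n_0$ large with $z_{n_0}$ very close to $\psi$. Then the sequence never leaves the neighbourhood, and it converges. This contradicts $\omega\neq\{\phi\}$ and proves Theorem 1. ∎

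## 6. Stable profiles

**Lemma 9.** Let $\lambda(\phi)<0$. There is $\eta_\phi>0$, and for each $A$ there is $n_A$, with the following property. If (5.1) holds and $\|z_n-\phi\|_K<\eta_\phi$ for some $n>\max(n_1,n_A)$, then $\|v(s)-\phi\|=O(e^{-\delta s})$. The set $\mathcal O_\phi$ is open and nonempty, and it contains every datum with $\phi\in\omega$.

*Proof.* The form $E''$ is coercive near $\phi$. So for $g\in\mathcal K$ near $\phi$ and $0\le\tau\le1$,
$$\tfrac12\partial_\tau\|S_\tau g-\phi\|_K^2=-E'(S_\tau g)[S_\tau g-\phi]\le-c\|S_\tau g-\phi\|_K^2.$$
By (5.2),
$$\|z_{n+1}-\phi\|_K\le e^{-c}\|z_n-\phi\|_K+Ce^{-\delta n}$$
whenever $\|z_n-\phi\|_K<\eta_\phi$. For large $n$ the sequence is thus trapped and converges exponentially. By (4.5) and (5.2), so does $v$. In particular, this happens when $\phi\in\omega$.

Openness follows because each $z_n$ depends continuously on the datum.

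For nonemptiness, take $n_1$ large and prescribe $v(n_1)=\phi$ and $u_t(e^{n_1})=0$. Then (5.1) holds with $A=\|\phi\|_{H^1_m}$, and $z_{n_1+1}=\phi$. Solving (1.1) backward to $t=0$ gives a datum in $\mathcal O_\phi$. ∎

This proves Theorem 2(a). The next lemma transfers the spectral gap from $L^2_K$ to $L^2_m$, by a factorization as in [GMM].

**Lemma 10.** Let $\omega$ be a compact set of profiles on which $\lambda(\phi)>-\gamma$. The functionals $\ell_\phi(h)=(h,\zeta_\phi)_K$, $\phi\in\omega$, extend to uniformly bounded positive functionals on $L^2_m$. There are $C,\kappa>0$ such that, for $\phi\in\omega$, $\lambda=\lambda(\phi)$ and $\tau\ge0$,
$$\|e^{\tau L_\phi}h-e^{\lambda\tau}\ell_\phi(h)\zeta_\phi\|\le Ce^{(\lambda-\kappa)\tau}\|h\|.\tag{6.1}$$

*Proof.* Let $\mathcal B=L_\phi-\Lambda\mathbf 1_R-\lambda$. By (2.3), $\|e^{\tau\mathcal B}h\|\le e^{-(\gamma+\lambda)\tau}\|h\|$. Duhamel's formula reads
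$$e^{\tau(L_\phi-\lambda)}h=e^{\tau\mathcal B}h+\int_0^\tau e^{(\tau-\tau')(L_\phi-\lambda)}k(\tau')\,d\tau',\qquad k(\tau)=\Lambda\mathbf 1_Re^{\tau\mathcal B}h.$$
Since $k$ is supported in a fixed ball, $\|k(\tau)\|_K\le Ce^{-(\gamma+\lambda)\tau}\|h\|$.

The eigenvalues of $L_\phi$ and the function $\zeta_\phi$ depend continuously on $\phi$. So $\gamma+\lambda$ and the spectral gap in $L^2_K$ have positive lower bounds on $\omega$. This proves (6.1) with the coefficient $\int_0^\infty(k(\tau),\zeta_\phi)_K\,d\tau$ in place of $\ell_\phi(h)$. For $h\in L^2_K$, letting $\tau\to\infty$ identifies this coefficient with $(h,\zeta_\phi)_K$. Positivity follows by density. ∎

**Proof of Theorem 2(d).** By symmetry, consider $\mathcal O_+$. Since $\gamma\ge\frac12>\mu$, Lemma 10 applies to $\{W\}$.

We have $S_\tau v(s)-W=P_V(\tau)(v(s)-W)$, where $V$ is the difference quotient of $f$ between $S_\tau v(s)$ and $W$. By (2.2) and part (a), $\|V-f'(W)\|_Z\le Ce^{-\delta s}$ for $0\le\tau\le1$. Put $q(s)=e^{\mu s}(v(s)-W)$. By (2.4), (4.5) and $\mu<\frac12$,
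$$q(s+\tau)=e^{\tau(L_W+\mu)}q(s)+O\big(e^{-\delta s}(1+\|q(s)\|)\big),\qquad0\le\tau\le1.$$
The semigroup here is bounded, so $q$ is bounded by the discrete Gronwall inequality. The errors are then summable, and (6.1) shows that $q(s)$ converges to a multiple of $\zeta_W$. ∎

## 7. Leaving an unstable profile

Throughout this section, $u$ is a solution with $\lambda(\phi)>0$ for every $\phi\in\omega$. Put
$$\lambda_0=\min_\omega\lambda>0,\qquad\ell(h)=\inf_{\phi\in\omega}\ell_\phi(h).$$
The function $\ell$ is positively homogeneous and Lipschitz on $L^2_m$. By compactness,
$$c_0:=\inf_{\phi\in\omega}\ell(\zeta_\phi)=\min_{\phi,\psi\in\omega}(\zeta_\phi,\zeta_\psi)_K>0.$$
We may assume $\kappa\le\lambda_0$ in (6.1).

**Proposition 11.** There is $M_0\ge1$ such that for each $M\ge M_0$ there is $s_0$ with the following property. Let $u^k$ be solutions whose data converge in $X$ to the datum of $u$. Suppose that all the differences $w=u^k-u$ satisfy
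$$0<\mathcal N_w(s)\le M\ell(\tilde w(s))\tag{7.1}$$
at one fixed integer time $s=s_1\ge s_0$. Then, along a subsequence, there are integers $n_k\to\infty$ such that, in $L^2_m$,
$$v(n_k)\to\phi\in\omega,\qquad v^k(n_k)\to h\in\mathcal K,\qquad h\ge\phi,\quad h\ne\phi.$$

*Proof.* We may assume that all the data lie within distance $1$ of the datum of $u$. By Lemma 6(a) and (2.2), each $w$ then solves (4.1) with a fixed $A$. Constants written $C$ or $C_*$ below do not depend on $M$ or $T$. We choose the parameters in the order $M$, then an integer $T$, then $\eta$ and $s_0$.

*Step 1: linear approximation.* Suppose that $s\ge s_0$, that (7.1) holds at $s$, and that $\mathcal N_w(s)\le\eta$. Write $g=\tilde w(s)$ and $P=P_{V(s+\cdot)}$.

If $s_0$ is large, then on $[s,s+T]$ the curve $v$ is uniformly close to a single $\phi\in\omega$. On the same interval, $\mathcal N_w\le C_T\eta$ by (4.3). So, by (2.2) and (2.4), for $\eta$ small and $s_0$ large we have $\|P(\tau)-e^{\tau L_\phi}\|\le1$ on $[0,T]$. With $\lambda=\lambda(\phi)$, (6.1) then gives
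$$\|P(\tau)j-e^{\lambda\tau}\ell_\phi(j)\zeta_\phi\|\le Ce^{(\lambda-\kappa)T}\|j\|,\qquad j\in L^2_m,\quad0\le\tau\le T.\tag{7.2}$$
We also take $s_0$ so large that the factor $C_{A,T}e^{-s/2}$ in (4.6) is at most $1$.

*Step 2: condition (7.1) persists.* Put $b=e^{\lambda T}\ell_\phi(g)$ and $\vartheta=Me^{-\kappa T}$. By (7.1),
$$\mathcal N_w(s)\le e^{(\lambda-\kappa)T}\mathcal N_w(s)\le\vartheta b.$$
Hence (4.6) and (7.2) give
$$\|\tilde w(s+\tau)-e^{\lambda(\tau-T)}b\,\zeta_\phi\|\le C\vartheta b,\qquad0\le\tau\le T.$$
If $\vartheta$ is small enough, this estimate and (4.2) yield
$$\mathcal N_w(s+T)\le C_*b,\qquad\ell(\tilde w(s+T))\ge\tfrac12c_0b.\tag{7.3}$$
Set $M_0=\max(1,2C_*/c_0)$. Given $M\ge M_0$, take $T$ so large that $\vartheta$ is small and $c_0e^{\lambda_0T}\ge4$. Then (7.1) holds at $s+T$, and
$$\ell(\tilde w(s+T))\ge2\,\ell(\tilde w(s)).\tag{7.4}$$

*Step 3: the negative part contracts.* Write $g=g_+-g_-$ and
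$$g=(1-\alpha)g_++j,\qquad j=\alpha g_+-g_-,\qquad\alpha=\frac{\ell_\phi(g_-)}{\ell_\phi(g_+)}\in[0,1).$$
Then $\ell_\phi(j)=0$. By (7.1), $\|g_+\|\le M\ell_\phi(g_+)$, so $\|j\|\le CM\|g_-\|$. Since $P(T)g_+\ge0$, (4.6) and (7.2) give
$$\|\tilde w(s+T)_-\|\le CMe^{(\lambda-\kappa)T}\|g_-\|+C_Te^{-s/2}\mathcal N_w(s).$$
Put $\nu(s)=\|\tilde w(s)_-\|/\ell(\tilde w(s))$. Divide by the lower bound in (7.3). For small $\vartheta$, we obtain
$$\nu(s+T)\le C\vartheta\,\nu(s)+C_{M,T}\,e^{-s/2}\le\tfrac12\nu(s)+C_{M,T}\,e^{-s/2}.\tag{7.5}$$

*Step 4: iteration.* For $w=u^k-u$, let $n_k$ be the first of the times $s_1+iT$, $i\ge0$, at which $\mathcal N_w>\eta$. It exists by (7.4), because $\ell(\tilde w)\le C\mathcal N_w$. We have $\mathcal N_w(s_1)\to0$ as $k\to\infty$, and each step multiplies $\mathcal N_w$ by at most $C_T$. So $n_k\to\infty$.

At time $n_k$, (7.1) gives $\ell(\tilde w(n_k))\ge\eta/M$. Since $\nu(s_1)\le M$, (7.5) gives $\nu(n_k)\to0$. As $\ell(\tilde w(n_k))$ is bounded, $\|\tilde w(n_k)_-\|\to0$.

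By (5.2) and the compactness of $\mathcal K$, both $v(n_k)$ and $v^k(n_k)$ converge along a subsequence. The difference of their limits is nonnegative and nonzero. ∎

**Lemma 12.** Let $\lambda(\phi)>0$, and let $h\in\mathcal I$ satisfy $h\ge\phi$ and $h\ne\phi$. If (G) holds, or if $\phi=0$, then $S_\tau h\to W$.

*Proof.* On a large ball, the principal Dirichlet eigenvalue of $L_\phi$ is positive. Let $\chi\ge0$ be its eigenfunction, extended by zero. For small $\varepsilon>0$, the function $h_0=\phi+\varepsilon\chi$ is a weak subsolution and is not a profile. By (2.7), we can also arrange $h_0\le Sh$.

The orbit $S_\tau h_0$ increases to a profile $\psi$. The convergence is uniform, by Dini's theorem and the bound by $\bar v$. By (2.7), the quantity $d(\tau)=(\psi-S_\tau h_0,\zeta_\psi)_K$ is positive. It tends to zero and satisfies $d'=(\lambda(\psi)+o(1))d$. Hence $\lambda(\psi)\le0$.

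Now $\psi\ge\phi\ge-W$ and $\psi\ne\phi$. Under (G), Proposition 5 gives $\psi=W$. If $\phi=0$, the uniqueness of the positive profile gives the same conclusion. Every limit point of $S_\tau h$ is thus a profile lying above $W$, so it equals $W$. ∎

Combining these results gives the following statement.

$(*)$ *In Proposition 11, if (G) holds or $\omega=\{0\}$, then infinitely many of the $u^k$ have data in $\mathcal O_+$.*

Indeed, by Lemma 12 there is an integer $i$ with $\|S_ih-W\|_K<\eta_W$. By (5.2), the approximate orbits of $u^k$ satisfy $z^k_{n_k+i}\to S_ih$ in $\mathcal K$. Lemma 9 then applies for large $k$ in the subsequence.

**Proof of Theorem 2(b).** Take a datum outside $\mathcal O_+\cup\mathcal O_-$. By Lemma 9, $\pm W\notin\omega$. By Proposition 5, $\lambda>0$ on $\omega$.

Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$. Then $\ell(\chi)>0$ by compactness of $\omega$. Choose $M\ge M_0$ with $\|\chi\|_{H^1_m}\le M\ell(\chi)$, and an integer $s_1\ge s_0$. Define $u^k$ by
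$$v^k(s_1)=v(s_1)+\chi/k,\qquad u^k_t(e^{s_1})=u_t(e^{s_1}).$$
Then (7.1) holds at $s_1$. Since the wave flow is a homeomorphism, the data of $u^k$ at $t=0$ converge to the given datum. By $(*)$, that datum lies in $\partial\mathcal O_+$. By the symmetry $u\mapsto-u$, it also lies in $\partial\mathcal O_-$.

Conversely, $\mathcal O_+$ and $\mathcal O_-$ are open and disjoint, so their boundaries meet neither of them. ∎

**Proof of Theorem 2(c).** By symmetry, assume $\int(u_0+u_1)>0$. Take $u=0$ as the reference solution. Then $\omega=\{0\}$ and $\ell(h)=c\int h$.

Let $w$ solve the linear damped wave equation with datum $(u_0,u_1)$. Since $m>N/2$, the datum is integrable, and
$$\int w(t)=\int u_0+(1-e^{-t})\int u_1.$$
So $\ell(\tilde w(s))\ge ct^{a-N/2}$ for large $t$. Matsumura's estimate $\|w(t)\|_{L^2}\le Ct^{-N/4}$ [Ma] and (4.2) with $V=0$ give $\mathcal N_w(s)\le Ct^{a-N/2}$. Hence there is $M\ge M_0$ such that $0<\mathcal N_w(s)\le\frac M2\ell(\tilde w(s))$ for all large $s$. Fix such an integer $s_1\ge s_0$.

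Let $u^\varepsilon$ be the solution of (1.1) with datum $\varepsilon(u_0,u_1)$. At time $e^{s_1}$, we have $\varepsilon^{-1}(u^\varepsilon,u^\varepsilon_t)\to(w,w_t)$ in $X$. So $u^\varepsilon$ satisfies (7.1) at $s_1$ for small $\varepsilon$. By $(*)$, there is no sequence $\varepsilon_k\downarrow0$ whose data all lie outside $\mathcal O_+$. ∎

**Proof of Corollary 3.** We have $t^{a-N/4}\|u(t)\|_{L^2}=\|v(s)\|_{L^2}$. For $N\ge2$, apply Theorem 2(b).

For $N=1$, every $v$ converges by Theorem 1. The proof of Theorem 2(b), using the case $\omega=\{0\}$ of $(*)$, shows that $\mathcal O_0\subset\partial\mathcal O_+$. So the limit is nonzero on the open dense set $X\setminus\partial\mathcal O_+$. ∎

## 8. Proof of Theorem 4

Let $N=1$ and $a\ge3$. By Lemma 9, it suffices to find, for large $a$, a nonzero odd profile with $\lambda(\phi)<0$.

For small $\varepsilon$, the function $\varepsilon ye^{-y^2/4}$ is a subsolution on $y>0$. Its parabolic orbit is odd and increases on that half-line to an odd profile $\phi=a^a\varphi$. On $y>0$ we have $0<\varphi<1$, since $\phi<W<a^a$, and
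$$\varphi''+\tfrac y2\varphi'+h_a(\varphi)=0,\qquad h_a(\xi)=a\xi(1-\xi^{1/a}).$$
Since $K\varphi'$ is strictly decreasing there, $\varphi$ has a unique critical point $y_1>0$, which is its maximum. Put $B=\varphi^{1/a}$ and $\epsilon_a=a(1-B(y_1))$.

Multiplying the equation by $y$ and integrating gives $\int_0^\infty yh_a(\varphi)=\int_0^\infty y\varphi$. So $\epsilon_a\le1$, and $\varphi(y_1)\ge(1-1/a)^a\ge\frac14$.

*Step 1: $\epsilon_a\to0$ as $a\to\infty$.*

Suppose $\epsilon_a\ge\epsilon>0$ along a sequence. On $(0,y_1)$, the function $q=-\varphi'/\varphi<0$ satisfies $q'\ge q^2+\epsilon$. So $y_1$ stays bounded. Also $h_a(\xi)\to-\xi\log\xi$ uniformly on $[0,1]$.

A subsequence of $\varphi$ therefore converges locally in $C^2$ to a nonzero solution of the limit equation, with values in $[0,e^{-\epsilon}]$ and an interior maximum. By the strong maximum principle, the limit is positive on $(0,\infty)$. Write it as $e^{-\Phi}$. Then
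$$\Phi\ge\epsilon,\qquad\Phi''+\tfrac y2\Phi'=\Phi+\Phi'^2.$$

From $(K\Phi')'\ge\epsilon K$ we get $\Phi'\ge c/y$ for large $y$. With $\Theta=y^2+2$ and $\Psi=\Phi/\Theta$, the equation becomes
$$(K\Theta^2\Psi')'=K\Theta\,\Phi'^2.$$
So $\Psi'>0$ eventually, and hence $\Phi'\ge cy$. Inserting this in the same identity gives $\Psi'\ge c/y$, so $\Psi\to\infty$. Thus, for large $y$,
$$\big(\Phi'-\tfrac y4\big)'=\big(\Phi'-\tfrac y4\big)^2+\Phi-\tfrac{y^2}{16}-\tfrac14\ge\big(\Phi'-\tfrac y4\big)^2+1.$$
This forces blow-up at a finite $y$, a contradiction.

*Step 2: a positive supersolution.*

On $y>0$, direct computation gives
$$L_\phi\varphi=-B\varphi,\qquad L_\phi\varphi'=-\tfrac12\varphi',\qquad L_\phi(y\varphi)=2\varphi'+\big(\tfrac12-B\big)y\varphi.$$
Define an even, positive, continuous function $\psi\in H^1_K$ by
$$\psi=\varphi'+\tfrac18y\varphi\quad\text{on }[0,y_1],\qquad\psi=\tfrac18y_1\varphi\quad\text{on }[y_1,\infty).$$
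It is $C^1$ at $0$, because $\varphi''(0)=0$. By Step 1, for large $a$,
$$\psi'(y_1-)=\big(\tfrac18-\epsilon_a\big)\varphi(y_1)>0=\psi'(y_1+).$$
So the corners at $\pm y_1$ contribute negative point masses to $L_\phi\psi$. On $(y_1,\infty)$, we have $L_\phi\psi=-B\psi<0$. On $(0,y_1)$,
$$L_\phi\psi=-\tfrac14\varphi'+\tfrac18\big(\tfrac12-B\big)y\varphi,$$
which is negative where $B\ge\frac12$.

The rest of $(0,y_1)$ is an initial interval on which $\varphi<2^{-a}$. The quantity $\frac12\varphi'^2+\int_0^\varphi h_a$ is nonincreasing in $y>0$. So on that interval
$$\tfrac12\varphi'^2\ge\int_{1/8}^{1/4}h_a\ge\tfrac12c^2,$$
with $c>0$ independent of $a$. It follows that $y\varphi\le4^{-a}/c$ there, so again $L_\phi\psi<0$ for large $a$.

Pairing $L_\phi\psi$ with $\zeta_\phi>0$ in $L^2_K$ gives $\lambda(\phi)<0$. ∎
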